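# MINIMAX RATES FOR NONPARAMETRIC REGRESSION ON A GENERATED COVARIATE

Claude

*Autonomous unpublished manuscript*

We study nonparametric regression on an unobserved covariate that is itself a regression function of $d$ ancillary variables. The marginal treatment effect with an unknown propensity score is a leading case. For every first-stage smoothness $\alpha>0$ and second-stage smoothness $s>1$, we determine the pointwise minimax rate, including its logarithmic factor, when the design density has smoothness at least $d/9$. The rate has three regimes. Without any smoothness of the design, the oracle rate is attainable if and only if $\alpha\ge d\max\{1/(2s-1),\,s/(4s+2)\}$. The estimator calibrates the weights and the regressors of a local polynomial fit by undersmoothed first-stage regressions. We also show that the oracle rate can fail when the response depends on the ancillary variables other than through the covariate.

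**1. Introduction.** Many regressors of interest are conditional expectations and must be estimated before they can be used. When both stages are nonparametric, the basic model is

$$(1.1)\qquad \begin{cases}Y=m\{\xi(V)\}+\varepsilon,\\ \eta=\xi(V)+e,\end{cases}\qquad E(\varepsilon|V)=E(e|V)=0.$$

We observe $n$ independent copies of $(V,\eta,Y)$, with $V\in[0,1]^d$. The functions $\xi$ and $m$ have Hölder smoothness $\alpha>0$ and $s>1$. The target is $m^{(\nu)}(t)$, for a fixed $t\in(0,1)$ and an integer $0\le\nu<s$. If $\xi$ were known, the optimal rate would be the oracle rate $n^{-(s-\nu)/(2s+1)}$. Two examples show the scope of (1.1).

EXAMPLE 1 (Marginal treatment effects). In the selection model of Heckman and Vytlacil (2005), the treatment is $\eta=1\{U\le\xi(V)\}$ with $U$ uniform, and $Y=Y(\eta)$. The instruments $V$ are independent of $\{U,Y(0),Y(1)\}$. Then (1.1) holds, $\xi$ is the propensity score, and $m'(t)=E\{Y(1)-Y(0)|U=t\}$ is the marginal treatment effect.

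EXAMPLE 2 (Error-prone covariates). Zhou and Liang (2009) consider a covariate $\xi(V)$ that is seen only through a surrogate $\eta$ and enters the regression linearly. Model (1.1) has the same measurement scheme, but leaves the effect of the covariate unspecified.

The parametric theory of generated regressors goes back to Pagan (1984). Nonparametric plug-in estimators were analyzed by Sperlich (2009) and Mammen, Rothe and Schienle (2012). The closest work is that of Wu et al. (2026), who propose influence-function and corrected plug-in estimators. With $s=2$ in (1.1), their local influence-function estimator attains the oracle rate when the first-stage error is $o_P(n^{-3/10})$, which corresponds to $\alpha>3d/4$. The local smoothing results of the last two papers require the first-stage error to be of smaller order than the second-stage bandwidth. Neither paper gives a lower bound, and Wu et al. (2026, Section 1.3) leave minimax lower bounds as an open problem.

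We show that the minimax rate in (1.1) is $b_n^{s-\nu}$, where $b_n=\max(b_1,b_2,b_3)$ and

$$(1.2)\qquad b_1=n^{-1/(2s+1)},\qquad b_2=\frac1{\log n}\Big(\frac{\log n}{n}\Big)^{\alpha/(2\alpha+d)},\qquad b_3=n^{-4\alpha/(4\alpha s+sd+2\alpha)}.$$

The first term is the oracle bandwidth. The second is the finest scale at which $m$ can be resolved. It is smaller than the optimal error $n^{-\alpha/(2\alpha+d)}$ for estimating $\xi$, so it lies outside the earlier theory. The third arises because fine oscillations of $\xi$ interact with the curvature of $m$. Its exponent also occurs for variance functions [Shen et al. (2020)] and heterogeneous treatment effects [Kennedy et al. (2024)].

Our starting point is the idea of Zhou and Liang (2009): calibrate the covariate by an undersmoothed local polynomial fit, and let the second stage average out the extra noise. A nonlinear $m$ turns that noise into bias. We therefore calibrate the functions of $\xi$ that the second stage uses. Products of independent undersmoothed fits appear in Newey and Robins (2018), and corrections at several resolutions in Kerkyacharian and Picard (1996) and Robins et al. (2008). Unbiased local polynomial weights were used for known error laws by Delaigle, Fan and Carroll (2009). Unbiased estimation of approximations of logarithmic degree is due to Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). Here the degree decreases with the resolution level, which produces the sharp logarithm in $b_2$.

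Section 2 constructs the estimator and bounds its risk. Section 3 gives the lower bounds and examines the restriction $E(\varepsilon|V)=0$. Section 4 states what remains open. Assumptions and proofs are in the Appendix.

**2. Estimation of the regression function.** Put

$$D_1=2s+1,\qquad D_2=2+d/\alpha,\qquad D_4=sd/(2\alpha),\qquad D_3=(D_1+D_4)/2,$$

and $a=(\log n/n)^{1/D_2}$. Then $b_1=n^{-1/D_1}$, $b_2=a/\log n$ and $b_3=n^{-1/D_3}$. Let $f$ be the density of $V$, and write

$$\ell=\lceil s\rceil-1,\qquad b=C_0b_n,\qquad u(v)=\{\xi(v)-t\}/b,\qquad \mathbf p(u)=(1,u,\dots,u^\ell)^{\mathrm T}.$$

The constants $C_1,C_2,C_3,C_0$ are taken sufficiently large, in this order.

2.1. *Covariate calibration.* A *batch of intensity* $N'$ is a set of previously unused observations whose number is Poisson with mean $N'$. Unless stated otherwise, the intensity is $N=c_0n$, where $c_0$ is so small that all intensities sum to at most $n/2$. If the sample is exhausted, the final estimator is set to zero.

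For dyadic $h$, partition $[0,1]^d$ into cubes $Q$ of side $h$. Let $\mathbf B_Q$ be a basis of the polynomials of degree less than $\alpha$, orthonormal for $h^{-d}dv$ on $Q$. Call $Q$ *good* for a batch if

$$(N'h^d)^{-1}\sum_{V_i\in Q}\mathbf B_Q(V_i)\mathbf B_Q(V_i)^{\mathrm T}$$

has its eigenvalues in $[1/(2L),2L]$, where $L$ is the constant in the assumptions. The *fit* $\hat\xi_h$ is the least-squares regression of $\eta$ on $\mathbf B_Q$ on good cubes, and zero on the others. Let $\Pi_h(v,x)=h^{-d}\mathbf B_Q(v)^{\mathrm T}\mathbf B_Q(x)$ if $v$ and $x$ lie in the same cube $Q$, and zero otherwise. This is the kernel of the projection $\Pi_h$ onto piecewise polynomials.

Each occurrence of a fit in the definitions below uses a new batch. For a random function $X$, we write $X^{[k]}$ for the product of $k$ independent copies, so that $EX^{[k]}=(EX)^k$.

2.2. *Calibration of the weights.* Let $K\ge0$ be a nonzero Schwartz function whose Fourier transform is supported in $[-1,1]$. Then

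$$G(u)=K(u)\mathbf p(u)=\int_{-1}^1\tilde G(z)e^{izu}\,dz$$

for a bounded $\tilde G$. The oracle weight is $w^*=G(u)/b$. We estimate it in one of two ways.

*Case I: $D_2\le\max(D_1,D_3)$.* Take $h_0\asymp n^{-1/(2\alpha+d)}$ and $w=b^{-1}G\{(\hat\xi_{h_0}-t)/b\}$.

*Case II: $D_2>\max(D_1,D_3)$.* Take $h_0\asymp a^{1/\alpha}$, and use a pilot fit to form $\mathcal S=\{v:|\hat\xi_{h_0}(v)-t|\le2C_1a\}$. Let $J=\lceil(\log\log n)^2\rceil$. For $0\le j\le J$, let $\hat\xi_{(j)}$ denote a fit with side $2^{-j}h_0$ and intensity $2^{-j}N/\log n$. Put

$$\hat\Delta_0=\hat\xi_{(0)}-t,\qquad\hat\Delta_j=\hat\xi_{(j)}-\hat\xi_{(j-1)},\qquad x_j=C_22^{-\alpha j}a/b,\qquad k_j=\lceil x_j\rceil+J,$$

and define

$$(2.1)\qquad w=\frac{1_{\mathcal S}}b\,\mathrm{Re}\int_{-1}^1\tilde G(z)\prod_{j=0}^JE_j(z)\,dz,\qquad E_j(z)=\sum_{k=0}^{k_j}\frac{(iz/b)^k}{k!}\hat\Delta_j^{[k]}.$$

All terms of $E_j$ use the same list of $k_j$ copies of $\hat\Delta_j$. Since $k_j\le\log n$ for large $C_0$ and $n$, these batches have total intensity at most $4N$.

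2.3. *Calibration of the regressors.* Let $\gamma\ge0$ be the smoothness of $f$. If $\gamma\ge d/9$, let $\hat f$ be the piecewise polynomial projection density estimator of degree less than $\gamma$ and side of order $(\log n/n)^{1/(2\gamma+d)}$. It is computed from its own batch and truncated to $[1/L,L]$. Its sup-norm error is $O\{(\log n/n)^{1/11}\}$ with probability at least $1-1/n$, by Bernstein's inequality. In this case put $\zeta=n^{-0.09}$. If $\gamma<d/9$, put $\hat f=1$ and $\zeta=L$. In both cases $\|\hat f-f\|_\infty\le\zeta$ with probability at least $1-1/n$ for large $n$.

Choose dyadic sides $h_2\le h_3\le H$ with

$$C_3\le NH^d<2^dC_3,\qquad h_2^{2\alpha}\asymp\min(H^{2\alpha},b_3^s),\qquad h_3\asymp(h_2H)^{1/2}.$$

Thus $\hat\xi_H$ is undersmoothed so far that its variance does not tend to zero. Let $\mathbb P_N$ denote $N^{-1}$ times the sum over a new batch, and set

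$$\hat A=\hat\xi_H-t,\qquad\hat R_l(v)=\mathbb P_N\big[\Pi_{h_l}(v,V)\{\eta-\hat\xi_H(V)\}/\hat f(V)\big],\quad l=2,3.$$

Let $\chi(v)$ indicate that the $H$-cube containing $v$ is good for all of the finitely many fits $\hat\xi_H$ in (2.2). Put $W=\chi w$. With this one function $W$, define $\hat T_Y=\mathbb P_N(WY)$ and, for $0\le k\le\ell$,

$$(2.2)\qquad\hat T_k=\mathbb P_N(W\hat A^{[k]})+\sum_{l=1}^{k\wedge3}\binom kl\Big[l\,\mathbb P_N\{W\hat A^{[k-l]}\hat R_l^{[l-1]}(\eta-\hat\xi_H)\}-(l-1)\int W\hat A^{[k-l]}\hat R_l^{[l]}\hat f\Big].$$

No factor $\hat R_l$ occurs when $l=1$. These vectors estimate $T_Y=\int Wm(\xi)f$ and $T_k=\int W(\xi-t)^kf$.

2.4. *The estimator.* Let

$$(2.3)\qquad\hat\theta\in\mathop{\rm argmin}_{\theta\in[-L,L]^{\ell+1}}\Big|\hat T_Y-\sum_{k=0}^\ell\theta_k\hat T_k\Big|.$$

Repeat the whole construction independently a fixed, sufficiently large odd number of times. The estimator $\hat m_\nu$ is the median of the values $\nu!\hat\theta_\nu$.

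Let $\mathcal P$ be the class of distributions satisfying Assumptions 1–5 in the Appendix.

THEOREM 1. *Suppose that at least one of the following holds:*

$$\text{(i) }\gamma\ge d/9;\qquad\text{(ii) }\alpha\ge sd/(4s+2);\qquad\text{(iii) }s<2+4\alpha/d.$$

*Then $\sup_{\mathcal P}E\{\hat m_\nu-m^{(\nu)}(t)\}^2\le Cb_n^{2(s-\nu)}$ for all large $n$.*

Conditions (ii) and (iii) allow an unknown, discontinuous design density. Condition (iii) always holds when $s\le2$.

**3. Optimality of the estimator.**

3.1. *Lower bound and the oracle threshold.* Write

$$\mathcal R_n(\mathcal P)=\inf_{\hat m}\sup_{\mathcal P}\big[E\{\hat m-m^{(\nu)}(t)\}^2\big]^{1/2}.$$

Throughout this section, $L$ exceeds a constant depending on $(\alpha,s,d,t)$, and $n$ is large.

THEOREM 2. *For all $\alpha>0$, $s>1$, $d\ge1$ and $\gamma\ge0$, we have $\mathcal R_n(\mathcal P)\ge cb_n^{s-\nu}$. The bound holds even if $V$ is known to be uniform and $\eta$ and $Y$ are binary.*

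Comparing $D_1$ with $D_2$ and $D_3$ gives the following consequence of Theorems 1 and 2.

COROLLARY 1. *Under any of (i)–(iii), $\mathcal R_n(\mathcal P)\asymp b_n^{s-\nu}$. For every $\gamma\ge0$, the oracle rate is attainable over $\mathcal P$ if and only if*

$$\alpha\ge d\max\Big(\frac1{2s-1},\frac s{4s+2}\Big).$$

For instance, take $s=2$ and $\nu=0$. The minimax rate is $n^{-2/5}$ if $\alpha\ge d/3$, and otherwise it is

$$n^{-2\alpha/(2\alpha+d)}(\log n)^{-2(\alpha+d)/(2\alpha+d)}.$$

EXAMPLE 1 (cont.). Every distribution used to prove Theorem 2 arises from a selection model with binary potential outcomes, as we verify at the end of that proof. Hence, under any of (i)–(iii), the minimax rate for the marginal treatment effect is $b_n^{s-1}$.

3.2. *The role of the index restriction.* Mammen, Rothe and Schienle (2012) and Wu et al. (2026) also allow $E(\varepsilon|V)\ne0$. Let $\mathcal P'$ be defined by Assumptions 1–4 with $\gamma=0$ and $m(z)=E\{Y|\xi(V)=z\}$.

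THEOREM 3. (a) *If $d\ge2$ and $\alpha\le s+1$, then $\mathcal R_n(\mathcal P')\ge cn^{-(s-\nu)/(2s+3)}$.*

(b) *If $s\ge2$ and $\alpha>(s+1)d/(2s+3)$, then $\mathcal R_n(\mathcal P')\le Cn^{-(s-\nu)/(2s+3)}$.*

For $s=2$, $\nu=0$, $d\ge2$ and $3d/7<\alpha\le3$, the minimax rate is therefore $n^{-2/7}$. Wu et al. (2026) obtain this rate as an upper bound under their Assumptions 2 and 3, which concern an estimator of $E(Y|V)$ and conditional means of $\varepsilon$. The class $\mathcal P'$ imposes neither. Over this class, no estimator can avoid the loss from $n^{-2/5}$ to $n^{-2/7}$.

**4. Discussion.** Undersmoothed calibration gives optimal rates when it is applied to the weights and regressors of the second stage. Three questions remain.

First, if (i)–(iii) all fail, we have the lower bound but no matching upper bound. Rough designs can change the rates of related quadratic problems [Aronow and Lopatto (2026)]. Second, Assumption 3 allows $t$ to be near the edge of the support of $\xi(V)$. The lower bound uses this only when $b_3$ dominates and $s<2\alpha$, and in that case a faster rate may hold away from the edge. Third, Theorem 3 determines the rate over $\mathcal P'$ only where its two parts overlap.

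## APPENDIX

Below, $C$ and $c$ are positive constants that do not depend on $n$ or on the distribution, and $n$ is large. The norm $\|\cdot\|_q$ refers to $L_q(P)$ for finite $q$. The ball $\mathcal H^\beta(L)$ consists of functions whose derivatives through order $\lceil\beta\rceil-1$ are bounded by $L$, those of the highest order being Hölder with exponent $\beta-\lceil\beta\rceil+1$ and constant $L$.

**A.1. Assumptions.**

1. $1/L\le f\le L$ on $[0,1]^d$. If $\gamma>0$, then $f\in\mathcal H^\gamma(L)$.
2. $\xi\in\mathcal H^\alpha(L)$ takes values in $[0,1]$, and $m\in\mathcal H^s(L)$ on $[0,1]$.
3. $\xi(V)$ has a density bounded by $L$. This density is at least $1/L$ on a closed interval of length $1/L$ containing $t$.
4. $E\{\exp(\lambda e)|V\}\le\exp(L\lambda^2)$ for all real $\lambda$, and $E(Y^2|V)\le L$.
5. $E(Y|V)=m\{\xi(V)\}$.

**A.2. Preliminary lemmas.** The sample is exhausted with probability at most $e^{-cn}$, and the estimator is bounded. We may therefore analyze it with an unlimited supply of data. Different batches, and the parts of a batch in disjoint cubes, are then independent.

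If a random function $X$ is uncorrelated across cubes of side $h$, the Cauchy–Schwarz inequality gives

$$(\mathrm A.1)\qquad\operatorname{Var}\int X\le h^d\int E|X|^2.$$

Write $\omega=b^{-1}(1+|u|)^{-2}$. By Assumptions 1 and 3, $\int\omega\le C$ and $\int\omega^2\le C/b$.

LEMMA A.1. *Consider a fit of intensity $N'\le n$ and side $h$. A cube fails to be good with probability at most $C\exp(-cN'h^d)$. Given the design points in a good cube, the bias on that cube is at most $Ch^\alpha$, and the supremum of the centered fit is sub-Gaussian with scale $C(N'h^d)^{-1/2}$. If $N'h^d\ge n^c$, then for each $q<\infty$,*

$$|E\hat\xi_h(v)-\xi(v)|\le Ch^\alpha,\qquad\|\hat\xi_h(v)-\xi(v)\|_q\le C_q\{h^\alpha+(N'h^d)^{-1/2}\},$$

*and $\|\hat\xi_h-\xi\|_\infty\le C[h^\alpha+\{\log n/(N'h^d)\}^{1/2}]$ with probability at least $1-1/n$.*

PROOF. The expected Gram matrix has eigenvalues in $[1/L,L]$. Its entries are Poisson sums of terms bounded by $C/(N'h^d)$, so Bernstein's inequality gives the first claim.

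A good cube contains at most $2LN'h^d$ points. On it, the fit is linear in the $\eta_i$, has coefficients bounded by $C/(N'h^d)$, and reproduces polynomials. Taylor's theorem bounds the bias. The centered fit is a combination of finitely many bounded functions with sub-Gaussian coefficients. The remaining claims follow by removing the conditioning and taking a union bound over cubes. $\square$

In particular, $\bar\chi=E\chi\ge1/2$ for large $C_3$. From now on we condition on $\hat f$ and, in Case II, on the pilot fit. We work on the event $\mathcal E$ that $\|\hat f-f\|_\infty\le\zeta$ and that the pilot, if used, has sup-norm error at most $C_1a$. This event has probability at least $1-2/n$.

LEMMA A.2. *Fix $\rho,\epsilon_0>0$. Let $\Lambda=1$ in Case I and $\Lambda=n^\rho$ in Case II. For large $C_0$:*

(a) $\int|EW-\bar\chi w^*|(1+|u|)^sf\le\epsilon_0$;

(b) $\operatorname{Var}\int Wgf\le C\Lambda/(nb^3)$ *for every nonrandom $g$ with $|g|\le(1+|u|)^s$;*

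(c) $E\int|W|^2\le C\Lambda/b$ *and* $E(\int|W|)^2\le C\Lambda$.

PROOF. In this proof $C$ does not depend on $C_0$. Note that $\chi$ and $w$ are independent and that $H\le h_0$.

*Case I.* Let $\delta=n^{-1/D_2}$, so that $\delta/b\le1/C_0$. Since $G$ is a Schwartz function,

$$|G(u+x)-G(u)|\le C|x|(1+|x|)^{s+2}(1+|u|)^{-s-2}.$$

Lemma A.1 gives $(1+|u|)^s\|w-w^*\|_2\le C(\delta/b)\omega$ pointwise. Also $(1+|u|)^s|w^*|\le C\omega$. These bounds prove (a) and (c).

Apply (A.1) to $\chi(w-w^*)gf$ with side $h_0$, and to $\chi w^*gf$ with side $H$. The variance in (b) is at most $C(h_0^d\delta^2/b^3+H^d/b)\le C/(nb^3)$.

*Case II.* Here $a/b=(\log n)/C_0$. At every level, the intensity times the cube volume is at least $c2^{-J(d+1)}a^{-2}\ge n^c$. On $\mathcal S$ we have $|\xi-t|\le3C_1a$. Put $\beta=\alpha+(d+1)/2$. For large $C_2$, Lemma A.1 gives, on $\mathcal S$,

$$|E\hat\Delta_j|\le C2^{-\alpha j}a\le bx_j/e^2,\qquad\|\hat\Delta_j\|_2\le C2^{j(d+1)/2}a\le bx_j2^{\beta j}.$$

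For $|z|\le1$, Taylor's theorem yields

$$|EE_j(z)-\exp(izE\hat\Delta_j/b)|\le\frac{(x_j/e^2)^{k_j+1}}{(k_j+1)!}\le e^{-J}.$$

The $E_j$ are independent, and $\sum_jE\hat\Delta_j=E\hat\xi_{(J)}-t=\xi-t+O(2^{-\alpha J}a)$. Hence

$$(\mathrm A.2)\qquad b|Ew-w^*|\le C(Je^{-J}+2^{-\alpha J}\log n)\quad\text{on }\mathcal S.$$

The right side decays faster than every power of $\log n$. The set $\mathcal S$ has volume at most $Ca$, and $|u|\le C\log n$ on it. So its contribution to (a) tends to zero. Off $\mathcal S$ we have $w=0$ and $|u|\ge(C_1/C_0)\log n$. That contribution tends to zero by Assumption 3 and the decay of $G$. This proves (a).

Next, $\|\hat\Delta_j^{[k]}\|_2=\|\hat\Delta_j\|_2^k$, so $\|E_j(z)\|_2\le2^{\beta jk_j}e^{x_j}$. Since the $x_j$ decrease geometrically,

$$\sum_{j=0}^J\log\|E_j(z)\|_2\le\sum_{j=0}^J\{x_j+\beta j(x_j+J+1)\}\le\frac C{C_0}\log n+CJ^3.$$

For large $C_0$, therefore, $\|w\|_2\le Cn^{\rho/3}b^{-1}1_{\mathcal S}$. This gives (c). Part (b) follows from (A.1), because $h_0^d\asymp\log n/(na^2)$. $\square$

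LEMMA A.3. *Given $(w,\chi)$, each of $\hat T_Y-T_Y$ and $\hat T_k-T_k$ has second moment at most*

$$\frac C{n^2h_2^d}\int|W|^2+C(h_2^{2\alpha}+\zeta H^{2\alpha})^2\Big(\int|W|\Big)^2.$$

PROOF. The statistic $\hat T_Y$ is unbiased with variance at most $Cn^{-1}\int|W|^2$. This suffices because $nh_2^d\le C$.

Now consider $\hat T_k$. Different $H$-cubes remain independent under the conditioning. On a cube with $\chi=1$, the fits $\hat\xi_H$ are independent and identically distributed, and their suprema have bounded second moments. Their common mean $\xi_H$ is a polynomial on that cube, and $r=\xi-\xi_H$ satisfies $|r|\le CH^\alpha$.

*Bias.* We have $r_l:=E\hat R_l=\Pi_{h_l}(rf/\hat f)$. The operator $\Pi_{h_l}$ is bounded in the sup-norm and reproduces $\xi_H$. Thus

$$|r_l|\le CH^\alpha,\qquad|r_l-r|\le C(h_l^\alpha+\zeta H^\alpha).$$

Compare (2.2) with

$$T_k=\sum_{l=0}^k\binom kl\int W(\xi_H-t)^{k-l}r^lf.$$

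The terms $l=0,1$ are estimated without bias. For $l=2,3$, expanding $r^l$ about $r_l$ gives

$$|r^lf-lrr_l^{l-1}f+(l-1)r_l^l\hat f|\le C\{H^{(l-2)\alpha}h_l^{2\alpha}+\zeta H^{2\alpha}\}.$$

The omitted terms $l\ge4$ have $|r|^l\le CH^{4\alpha}$. Since $b_3^{D_4}\ge n^{-2}$, we have $H^2\le Ch_2$. So both $H^\alpha h_3^{2\alpha}$ and $H^{4\alpha}$ are $O(h_2^{2\alpha})$, which gives the bias bound.

*Variance.* Condition first on the fit inside $\hat R_l$. The covariance formula for Poisson sums gives

$$|E\hat R_l(v)\hat R_l(v')|\le C\big[1+(nh_l^d)^{-1}1\{v,v'\text{ lie in the same }h_l\text{-cube}\}\big].$$

The other factors have bounded second moments, and all factors are independent. Hence the integral of $W$ against a product containing at most $l$ factors $\hat R_l$ has variance at most

$$C\{H^d+h_l^d(nh_l^d)^{-l}\}\int|W|^2\le\frac C{n(nh_l^d)^{l-1}}\int|W|^2.$$

This covers the integrals in (2.2) and the conditional means of the outer sums $\mathbb P_N$. Each outer sum contains $l-1$ factors $\hat R_l$, so its expected conditional variance obeys the same bound. Terms without $\hat R_l$ have variance at most $Cn^{-1}\int|W|^2$. Finally, $(nh_3^d)^2\asymp nh_2^d$. $\square$

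The last lemma verifies Assumption 3 for the lower bounds. Put $\tau=\min(t,1-t)$. For integer $1/h$, define

$$\xi^h(v)=t+\tau(v_1-\tfrac12)+1(\alpha<1)\,h^\alpha\operatorname{dist}(v_1/h,2\mathbb Z).$$

LEMMA A.4. *Let $V$ be uniform. Let $\Delta$ be Lipschitz, with $|\Delta|\le h^\alpha/8$ and $|\partial_1\Delta|\le\tau h^{\alpha-1}/2$. For small $h$, the variable $(\xi^h+\Delta)(V)$ lies in $[\tau/4,1-\tau/4]$. Its density is at most $C$, and is at least $c$ on $[t-\tau/4,t+\tau/4]$.*

PROOF. It suffices to argue for fixed $v_2,\dots,v_d$. If $\alpha\ge1$, the slope in $v_1$ lies in $[\tau/2,3\tau/2]$, and the claim follows.

If $\alpha<1$, the function is monotone on each $[ih,(i+1)h]$, with absolute slope in $[h^{\alpha-1}/2,3h^{\alpha-1}/2]$. Put $z_i=t+\tau(ih-1/2)$. The image of this interval contains $z_i+[h^\alpha/4,3h^\alpha/4]$ and lies in $z_i+[-h^\alpha,2h^\alpha]$. Every point is therefore covered by at most $Ch^{\alpha-1}$ images, and every point of $[t-\tau/4,t+\tau/4]$ by at least $ch^{\alpha-1}$. Each image contributes an amount of order $h^{1-\alpha}$ to the density. $\square$

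**A.3. Proofs of the theorems.**

PROOF OF THEOREM 1. We first show that

$$(\mathrm A.3)\qquad\zeta H^{2\alpha}\le C\{(b_1\vee b_3)^s+n^{-c}b_2^s\}.$$

We have $H^{2\alpha}\asymp n^{-s/D_4}$. Condition (ii) says $D_4\le D_1$ and condition (iii) says $D_4<D_2$, so each implies (A.3). Under (i), put $x=D_4/s$. Then

$$\frac s{D_3}-\frac s{D_4}\le\frac2{x+2}-\frac1x\le\frac32-\sqrt2<0.09,$$

so $\zeta H^{2\alpha}\le Cb_3^s$.

Since $n^{-2}=b_3^{2s+1+D_4}$, we also have $(n^2h_2^d)^{-1}\le C(b_1\vee b_3)^{2s+1}$. In Case II, $b_2/(b_1\vee b_3)$ grows polynomially. For small $\rho$, Lemmas A.2(c) and A.3 therefore give, in both cases,

$$(\mathrm A.4)\qquad\|\hat T_Y-T_Y\|_2+\sum_k\|\hat T_k-T_k\|_2\le Cb^s.$$

Let $\theta_k=m^{(k)}(t)/k!$. By Taylor's theorem, $T_Y-\sum_k\theta_kT_k=\int Wgf$ with $|g|\le Lb^s|u|^s$. Because $s>1$, we may take $\rho$ so small that $\Lambda/(nb^3)\le n^{-c}$. Lemma A.2(a,b) and (A.4) then yield

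$$(\mathrm A.5)\qquad\Big\|\hat T_Y-\sum_k\theta_k\hat T_k\Big\|_2\le Cb^s.$$

Let $\hat M$ and $M$ have columns $\hat T_k/b^k$ and $T_k/b^k$. By Assumption 3 and $\bar\chi\ge1/2$, the symmetric matrix $M^*=\int\bar\chi w^*\mathbf p(u)^{\mathrm T}f$ dominates $(2L)^{-1}\int_IK\mathbf p\mathbf p^{\mathrm T}$, where $I$ is $[0,1]$ or $[-1,0]$. As $K$ is analytic and nonzero, $M^*$ has least eigenvalue at least some $c_*>0$ that does not depend on $C_0$.

Choose $\epsilon_0$ so that $|EM-M^*|\le c_*/4$. Lemma A.2(b) gives $\|M-EM\|_2\le Cn^{-c}$, and (A.4) gives $\|\hat M-M\|_2\le Cb^{s-\ell}$. Hence the least singular value satisfies

$$(\mathrm A.6)\qquad P\{\sigma_{\min}(\hat M)<c_*/2\}\le Cn^{-c'},$$

where $c'>0$ depends only on $(\alpha,s,d)$.

Call a repetition successful if $\mathcal E$ holds and $\sigma_{\min}(\hat M)\ge c_*/2$. The vector $\theta$ is feasible in (2.3), so on success

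$$b^\nu|\hat\theta_\nu-\theta_\nu|\le\frac4{c_*}\Big|\hat T_Y-\sum_k\theta_k\hat T_k\Big|.$$

If most repetitions succeed, the error of the median is at most the largest error among the successful ones. With at least $2/c'$ repetitions, the contrary event has probability at most $C/n\le Cb^{2s}$, and the error is always bounded. The theorem follows from (A.5). $\square$

PROOF OF THEOREM 2. We use Le Cam's method [Tsybakov (2009), Chapter 2]. Suppose that $m^{(\nu)}(t)$ is constant under each of two priors, and that the two laws of the sample are within total variation distance $1/2$. Then $\mathcal R_n$ is at least a constant times the difference between the two values.

Let $V$ be uniform. Fix a smooth $\psi$, supported in $[-1,1]$ and equal to $e^x$ near zero. Fix a smooth $\varphi$ supported in $(-1,1)^d$ with $\sum_{j\in\mathbb Z^d}\varphi^2(x-j)=1$, and put $\varphi_j(v)=\varphi(v/h-j)$. On a grid cube of side $h$, only the $\varphi_j$ indexed by its vertices are nonzero. In Steps 1 and 2, $\eta$ and $Y$ are independent Bernoulli variables given $V$.

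*Step 1: the term $b_1$.* Take $\xi=t+\tau(v_1-1/2)$, and compare $m=1/2$ with $m(z)=1/2+cb_1^s\psi\{(z-t)/b_1\}$. The Kullback–Leibler divergence is at most $Cc^2nb_1^{2s+1}=Cc^2$. This gives the bound $cb_1^{s-\nu}$.

*Step 2: the term $b_2$.* Let $b=c_1b_2$ with $c_1\le1$ to be chosen. Let $1/h=\lceil a^{-1/\alpha}\rceil$, $k=\lceil\log n\rceil$ and $A=ch^\alpha$. Define

$$\xi_\vartheta=\xi^h+\sum_j\vartheta_j\varphi_j^2,\qquad m_\pm(z)=\frac12\pm\frac{b^s}2\cos\Big(\frac{z-t}b+\frac\pi4\Big).$$

Under both signs, the $\vartheta_j$ are independent, and each is a sum of $k+2$ independent uniform variables on $[-A/(k+2),A/(k+2)]$. Their density $p$ is $C^k$, and

$$(\mathrm A.7)\qquad\int|p^{(l)}|\le\{(k+2)/A\}^l,\qquad l\le k.$$

The Hölder norms are bounded, and Lemma A.4 applies for small $c$. So all these distributions lie in $\mathcal P$. The two targets differ by at least $cb^{s-\nu}$. We show that the distance between the two mixtures tends to zero.

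Condition on the design. With probability tending to one, every cube $Q$ contains $n_Q\le2nh^d\le Ck/a^2$ points, and we assume this. We first erase most of the responses, as in the information-percolation method [Polyanskiy and Wu (2020)].

Write $y_i=2Y_i-1$ and $g=\pm\cos\{(\xi_\vartheta-t)/b+\pi/4\}$. The responses in $Q$ have probability mass function $\prod_{V_i\in Q}[\{1+b^sy_ig(V_i)\}/2]$. Let $1-p_Q$ be the total mass of its pointwise infimum over all possible $g$. Use $1-x\le-\log x$, and $\log(1+x)\ge x-x^2$ for $|x|\le1/2$. This gives

$$p_Q\le b^sE\sup_g\Big|\sum_{V_i\in Q}y_ig(V_i)\Big|+n_Qb^{2s},$$

where the $y_i$ are now fair signs. On $Q$, the function $g$ is indexed by a sign and $2^d$ coordinates of $\vartheta$. The family has a $1/n$-net of size $n^C$ in the sup-norm. The expectation is thus at most $1+C(n_Q\log n)^{1/2}$, and $p_Q\le Ca^{s-1}$.

Consequently the responses can be generated as follows. Mark each cube with probability $p_Q$, independently of the other cubes, of $(\vartheta,\eta)$ and of the sign. In unmarked cubes, draw the responses from a fixed law. In a marked cube, draw them from a law that depends only on $g|_Q$.

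Call two cubes adjacent if they share a vertex, and call the connected components of marked cubes *clusters*. A cluster of at least $k_0$ cubes exists with probability at most $C_{k_0}h^{-d}a^{(s-1)k_0}$. This tends to zero for a fixed $k_0$ that does not depend on $c_1$. Condition on marks with no such cluster. It remains to compare the two laws of $\eta=(\eta_1,\dots,\eta_n)$ and $(g|_Q)_{Q\text{ marked}}$. We change the sign of $g$ on one cluster at a time.

Let $\mathcal J$ be the vertex set of that cluster, and fix $j_0\in\mathcal J$. Write $\vartheta=\vartheta^\circ+x1_{\mathcal J}$ with $\vartheta^\circ_{j_0}=0$. Changing $x$ shifts $\xi_\vartheta$ by the same amount on this cluster and leaves it unchanged on the other clusters. The functions $g|_Q$ on marked cubes are therefore determined by $\vartheta^\circ$ and $x$ modulo $2\pi b$. Changing the sign on this cluster amounts to adding $\pi b$ to that residue.

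Let $F(x)$ be the joint density of $(\eta,\vartheta^\circ,x)$, with the first two arguments suppressed. The distance caused by the sign change is at most

$$(\mathrm A.8)\qquad\frac12\sum_\eta\int\!\!\int_0^{2\pi b}\Big|\sum_{l\in\mathbb Z}(-1)^lF(x+l\pi b)\Big|\,dx\,d\vartheta^\circ\le\Big(\frac{\pi b}2\Big)^k\sum_\eta\iint|F^{(k)}|\,dx\,d\vartheta^\circ.$$

To see the inequality, replace $F$ by its $k$th difference with step $\pi b$. This multiplies the alternating sum by $(-2)^k$, and the difference has $L_1$ norm at most $(\pi b)^k\int|F^{(k)}|$.

Let $\mathcal L(x)$ be the Bernoulli likelihood of $\eta$, and put $\xi_i=\xi_\vartheta(V_i)$. Then

$$\frac{\mathcal L(x+z)}{\mathcal L(x)}=\prod_i(1+zX_i),\qquad X_i=\frac{\eta_i-\xi_i}{\xi_i(1-\xi_i)}\sum_{j\in\mathcal J}\varphi_j^2(V_i).$$

Given $\vartheta$, the $X_i$ are independent, centered and bounded. At most $Ck/a^2$ of them are nonzero. Products over distinct index sets are orthogonal, so for $l\le k$,

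$$\sum_\eta|\mathcal L^{(l)}(x)|\le l!\{(Ck/a^2)^l/l!\}^{1/2}\le(Ck/a)^l.$$

By Leibniz's rule and (A.7), the right side of (A.8) is at most

$$\Big(\frac{\pi b}2\Big)^k\Big\{\frac{|\mathcal J|(k+2)}A+\frac{Ck}a\Big\}^k\le(Cc_1)^k\le n^{-2}$$

for small $c_1$. There are at most $h^{-d}\le n$ clusters, so the total distance tends to zero.

*Step 3: the term $b_3$.* We use a random-sign prior, as is customary for quadratic functionals. If $D_3\le D_1$ or $D_3<D_2$, Steps 1 and 2 suffice. Otherwise $D_4>\max(D_1,D_2)$, which implies $d>4\alpha$ and $s>2$. Put $b=b_3$, $1/h=\lceil b^{-s/(2\alpha)}\rceil$ and $A=ch^\alpha$. Then $h^\alpha\asymp b^{s/2}=o(b)$.

If $s\ge2\alpha$, let $\xi_0=\xi^h$. In this case $h\le b$. If $s<2\alpha$, let

$$\xi_0(v)=t+\frac\tau{2d^d}(|v|_1^d-r^d),\qquad r=(b/h)^{1/(d-1)},\qquad|v|_1=v_1+\dots+v_d.$$

In this case $r\to0$, and $r/h\to\infty$ because $h^d\asymp b^{D_4}=o(b)$. Hence $r^d/b\to\infty$, and $|v|_1=r\{1+o(1)\}$ wherever $|\xi_0-t|\le3b$.

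Let $u=(\xi_0-t)/b$ and $\mathcal B=\{|u|\le1\}$. In both cases $|\partial^iu|\le Ch^{-|i|}$ almost everywhere on $\mathcal B$, for $1\le|i|\le\lceil\alpha\rceil$. For independent fair signs $\vartheta_j$, put

$$\Delta_\vartheta=A\psi(u)\sum_j\vartheta_j\varphi_j,\qquad m_1(z)=\frac12+\frac{z^2}8,\qquad m_0(z)=m_1(z)+\frac{A^2}8\psi^2\Big(\frac{z-t}b\Big).$$

We compare $(\xi_0,m_0)$ with the mixture over $(\xi_0+\Delta_\vartheta,m_1)$. The targets differ by at least $cb^{s-\nu}$. Since $|\partial^i\Delta_\vartheta|\le CAh^{-|i|}$, the Hölder norms are bounded.

If $s\ge2\alpha$, Assumption 3 follows from Lemma A.4. Suppose $s<2\alpha$. The density of $|V|_1^d$ is at most $1/d!$, with equality on $[0,1]$. So $\xi_0(V)$ has a bounded density that is at least $c$ on $[t,t+c]$. The perturbation changes this density only at points $z$ with $|z-t|\le2b$. On the preimage of such points, the slope in $v_1$ is positive and of order $r^{d-1}=b/h$, because $|\partial_1\Delta_\vartheta|=o(b/h)$. A line in the direction $v_1$ attains $z$ at most once. It does so if $v_2+\dots+v_d\le r/2$, and does not if this sum exceeds $2r$. The density at $z$ is therefore of order one, and Assumption 3 holds.

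For $z=\xi(v)$, give $(\eta,Y)$ the conditional probabilities

$$q(1,1)=\frac z2+m(z)-\frac12,\qquad q(1,0)=\frac z2-m(z)+\frac12,\qquad q(0,0)=q(0,1)=\frac{1-z}2.$$

They are bounded away from zero and satisfy (1.1). Denote them by $q_0$ and $q_\vartheta$ under the two hypotheses. They are affine in $\{z,m(z)\}$. Since $E\Delta_\vartheta=0$ and $Em_1(\xi_0+\Delta_\vartheta)=m_0(\xi_0)$, we have $Eq_\vartheta=q_0$ at every $v$. Moreover, $|q_\vartheta-q_0|\le CA1_{\mathcal B}$.

For an independent copy $\vartheta'$, let

$$X_Q=\int_Q\sum_{\eta,y}\frac{(q_\vartheta-q_0)(q_{\vartheta'}-q_0)}{q_0}.$$

Then $EX_Q=0$ and $|X_Q|\le CA^2\operatorname{vol}(Q\cap\mathcal B)$. Split the cubes into $2^d$ classes by the parity of their coordinates. Cubes in one class share no vertex, so their $X_Q$ are independent. The inequalities of Hölder and Hoeffding bound the chi-squared divergence of the mixture:

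$$1+\chi^2=E\Big(1+\sum_QX_Q\Big)^n\le E\exp\Big(n\sum_QX_Q\Big)\le\exp(Cn^2A^4h^db)\le\exp(Cc^4).$$

Here we used $\operatorname{vol}(\mathcal B)\le Cb$ and $n^2b^{2s+1+D_4}=1$. A small $c$ completes Step 3.

Finally, we verify the claim in Example 1. In Steps 1 and 2, take

$$P\{Y(1)=1|U=z\}=m(z)+zm'(z),\qquad P\{Y(0)=1|U=z\}=m(z)-(1-z)m'(z).$$

In Step 3, take $1/2+m'(z)$ and $1/2$. These numbers lie in $[0,1]$, and integrating over $U$ recovers the stated laws. $\square$

PROOF OF THEOREM 3. Let $b=n^{-1/(2s+3)}$.

(a) Let $V$ be uniform and $g=\cos(2\pi v_2)$. Given $V$, let $\eta$ and $Y$ be independent Bernoulli variables with means $\xi$ and $1/2+g/4$. With $\lambda=cb^s$, compare

$$\xi_0=t+\tau(v_1-\tfrac12)\qquad\text{and}\qquad\xi_1=\xi_0+b\lambda g\,\psi\{(\xi_0-t)/b\}.$$

Both have bounded $\mathcal H^{s+1}$ norms. The Kullback–Leibler divergence is at most $Cc^2nb^{2s+3}=Cc^2$. Under $\xi_0$, we have $m=1/2$.

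Let $q(x,y)$ be the derivative at $x$ of the inverse of $x\mapsto x+y\psi(x)$. It equals one for $|x|\ge1$, and $q(x,y)=1-y\psi'(x)+O(y^2)$ in every $C^k$ norm in $x$. Given $V_2$, the density of $\xi_1(V)$ at a point $t+bx$ of its support is $q(x,\lambda g)/\tau$. So Assumption 3 holds, and under $\xi_1$,

$$m(t+bx)=\frac12+\frac{\int g\,q(x,\lambda g)\,dv_2}{4\int q(x,\lambda g)\,dv_2}=\frac12-\frac\lambda8\psi'(x)+O(\lambda^2)$$

in every $C^k$ norm. Thus $m\in\mathcal H^s(L)$, and the targets differ by at least $cb^{s-\nu}$.

(b) Replacing $\alpha$ by $\min(\alpha,d/2)$ and enlarging $L$, we may assume $2\le d/\alpha<(2s+3)/(s+1)$. Choose dyadic sides with $h^\alpha\asymp b^{s+1}$ and $\bar h^\alpha\asymp b^{1+s/2}$. Then $nh^d\ge n^c$ and $\bar h^d\le Cb^{s+2}$. Also $n\bar h^db^2\ge n^c$, because $(s+2)(2s+3)\le(2s+2)(2s+1)$ for $s\ge2$.

Let $\hat u',\hat u_0,\dots,\hat u_{k_*}$ be independent copies of $(\hat\xi_{\bar h}-t)/b$, with mean $\bar u$. Let $\check u=(\hat\xi_h-t)/b$. By Lemma A.1,

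$$|\bar u-u|\le Cb^{s/2},\qquad|E\check u-u|\le Cb^s,\qquad\|\hat u_i-u\|_q\le C_q\delta,$$

where $\delta=b^{s/2}+(n\bar h^db^2)^{-1/2}\le n^{-c}$. For a Schwartz function $F$, put

$$Q_F=\sum_{k=0}^{k_*}\frac{F^{(k)}(\hat u_0)}{k!}\prod_{i=1}^k(\hat u_i-\hat u_0),\qquad w_F=\frac{Q_F+Q_{F'}\cdot(\check u-\hat u')}b.$$

Given $\hat u_0$, the mean of $Q_F$ is the Taylor polynomial of $F$ at $\hat u_0$, evaluated at $\bar u$. Fix $k_*$ with $\delta^{k_*+1}\le b^s$. The decay of $F$ and its derivatives gives

$$|EQ_F-F(\bar u)|\le Cb^s(1+|u|)^{-2},\qquad\|Q_F-F(u)\|_2\le C\delta(1+|u|)^{-2}.$$

A first-order expansion of $F(u)$ about $\bar u$ now shows that $|Ew_F-F(u)/b|\le Cb^s\omega$.

Write $w_F-F(u)/b=X_1+X_2$ with $X_2=Q_{F'}\cdot(\check u-E\check u)/b$. The function $X_1$ is independent across $\bar h$-cubes, and $\|X_1\|_2\le C\delta\omega$. The function $X_2$ is uncorrelated across $h$-cubes, and $EX_2^2\le C\omega^2\{b^{2s}+(nh^db^2)^{-1}\}$. By (A.1), for any bounded nonrandom $\mu$,

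$$\operatorname{Var}\int w_F\mu f\le Cb^{-1}\{\bar h^db^s+(nb^2)^{-1}\}\le Cb^{2s}.$$

In addition, $N^{-1}\int Ew_F^2\le C/(nb^3)=Cb^{2s}$. Hence $\mathbb P_N(w_FY)$ estimates $E\{b^{-1}F(u)m(\xi)\}$ with $L_2$ error $O(b^s)$. The same holds with $Y$ and $m$ replaced by one.

Apply this entrywise to define $\hat T_Y=\mathbb P_N(w_GY)$ and $\hat M=\mathbb P_N(w_{G\mathbf p^{\mathrm T}})$, and let $\hat T_k$ be $b^k$ times column $k$ of $\hat M$. Then (A.5) and (A.6) hold. The last paragraph of the proof of Theorem 1 gives the result. $\square$
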